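\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\alph*)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sys}{Sys}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\map}{map}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\Tilt}{\mathrm{Tilt}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
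\newcommand{\mf}{\mathfrak}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{construction}[equation]{Construction}
\newtheorem{recollection}[equation]{Recollection}

\title{Finiteness of residue objects in tensor triangular geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the homological residue fields of an algebraic Noetherian tensor triangulated category are length categories. At points with perfect residue field, the residue objects have cohomology of finite length, so strong generation implies residual regularity. We deduce that smooth Noetherian tensor triangulated categories of finite type over a field are residually regular at every point. We also show that residual regularity need not pass to generalisations.
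\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By the theorem of Auslander, Buchsbaum and Serre, the regularity of a Noetherian local ring can be tested in two ways. One may ask that a single module, the residue field, be perfect. Or one may ask for a uniform bound on the complexity of all perfect complexes, that is, for a strong generator. The passage from the second condition to the first rests on a triviality: the residue field is a finitely generated module.

Both conditions make sense for a `big' tt-category $\mc T$. Each homological prime $\mc H$ has a homological residue field $\mc A(\mc T)_{\mc H}$, and the injective hull of its unit comes from a \emph{residue object} $\kappa(\mc H)\in\mc T$; see \cite{BKS19,Bal20a}. Following a suggestion of Balmer, Van Rooy \cite{VR26} calls $\mc T$ \emph{residually regular} at $\mc P\in\Spc(\mc T^c)$ if a residue object over $\mc P$ is compact in the stalk $\mc T_{\mc P}$. She proves étale descent and ascent for this notion and decides when it holds for permutation modules. Further transfer results appear in \cite{BKV26}.

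The link with strong generation was left open. As observed in \cite[\S2]{VR26}, Rouquier's representability theorem \cite{Rou08} would supply it if residue objects were known to be cohomologically finite. However, they are injective hulls in an abstract Gabriel quotient, and nothing in their construction bounds their size. In this article we prove the missing finiteness theorem for the following class of categories.

\begin{definition*}
A `big' algebraic tt-category $\mc T$ is \emph{End-finite} if the graded ring $R=\End^*(\unit)$ is Noetherian and $\Hom^*(x,y)$ is a finitely generated $R$-module for all $x,y\in\mc T^c$. It is \emph{Noetherian} if moreover $\mc T^c$ is generated by one object as a thick subcategory, and the comparison map $\rho\colon\Spc(\mc T^c)\to\Spec^h(R)$ of \cite{Bal10} is injective.
\end{definition*}

Derived categories of commutative Noetherian rings are examples, and so is $\mathrm{KInj}(kG)$ for a finite group scheme $G$, by \cite{FS97,BIKP18}. By the \emph{residue field} of $\mf p\in\Spec^h(R)$ we mean the degree zero part of $R_{\mf p}/\mf pR_{\mf p}$.

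\begin{theorem*}[Theorem \ref{main}]
Let $\mc T$ be Noetherian and let $\mc H$ be a homological prime lying over $\mf p\in\Spec^h(R)$. Every finitely presented object of $\mc A(\mc T)_{\mc H}$ has finite length. If the residue field of $\mf p$ is perfect, then $\Hom^*(x,\kappa(\mc H))$ has finite length over $R_{\mf p}$ for every $x\in\mc T^c$.
\end{theorem*}

No regularity is assumed here. The theorem identifies residual regularity with the vanishing of a `finite length singularity category', and it gives the desired implication.

\begin{theorem*}[Theorem \ref{abs}]
Let $\mc T$ be local and Noetherian, and suppose that the maximal ideal $\mf m\subset R$ has perfect residue field. Then $\mc T$ is residually regular at its closed point if and only if every object which is annihilated by a power of $\mf m$ and has cohomology of finite length is compact. These conditions hold if $\mc T^c$ is strongly generated.
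\end{theorem*}

For categories of finite type over a field, the restriction on residue fields disappears.

\begin{theorem*}[Theorem \ref{smooth}]
Let $\mc T$ be linear over a field $k$, with $R$ finitely generated over $k$. Suppose that after every extension of $k$ the category is Noetherian and its compact part is strongly generated. Then $\mc T$ is residually regular at every point.
\end{theorem*}

The hypothesis of strong generation holds when $\mc T^c$ is smooth over $k$. One special case of the theorem is the residual regularity of stable module categories, which was predicted in \cite[\S4]{VR26}. On the other hand, the hope expressed in \cite[\S2]{VR26} that residual regularity passes to generalisations is false, even for Noetherian categories; see Example \ref{counter}.

Our results have limits. We treat algebraic categories, so not modules over arbitrary ring spectra. We do not know whether perfectness is needed in the local statements, or whether residual regularity at \emph{all} points implies strong generation.

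The main work is in characteristic $p>0$. Modulo its nilradical, a homological residue field is a tensor category, and it maps to a union of the higher Verlinde categories $\Ver_{p^n}$ of \cite{BEO23}. Applying Krull's height theorem to Evens norms, we show that $n=\dim R_{\mf p}+1$ suffices. The nilradical is then controlled by a Frobenius construction, in the spirit of the acyclicity argument of Peskine and Szpiro \cite{PS73}. This produces an integer-valued additive function which bounds lengths.

We rely on the Benson--Etingof--Ostrik conjecture for finite tensor categories, proved by Coulembier--Flake \cite{CF26} and in \cite{OAI26}. Our Frobenius construction is a variant of the higher Frobenius functors used there, which go back to those of Ostrik and Etingof \cite{EO21}. We also need a version of the conjecture without finiteness. A manuscript on the general conjecture is listed in the bibliography of arXiv:2612.20159. We have not seen it, so we include a reduction to the finite case, for which we claim no priority.

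The closest earlier finiteness results are the additive tensor ideals with finitely many indecomposables constructed in \cite{CF26} and by Sherman \cite{She26}. These concern closed points for finite group schemes and finite tensor categories of characteristic zero, and they depend on explicit models of the points. Symmetric groups were used to study homological primes by Hyslop \cite{Hys26}; see also \cite{Bal26}. A different notion of local regularity, based on strong generation, is studied in \cite{BIKP24}.

Section \ref{s:tensor} concerns tensor categories, and Section \ref{s:residue} applies it to homological residue fields. Section \ref{s:ver} contains two computations in Verlinde categories. We bound the Verlinde level in Section \ref{s:level}, prove finite length in Section \ref{s:length}, and control the field of scalars in Section \ref{s:null}. The theorems above are deduced in Section \ref{s:reg}.

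\section*{Conventions}

All `big' tt-categories are \emph{algebraic}: $\mc T=\Ind(\mc K)$, where $\mc K=\mc T^c$ is a small, idempotent complete, rigid, $\mathbb Z$-linear symmetric monoidal stable $\infty$-category. We write $R=\End^*(\unit)$. Elements and ideals of graded rings are homogeneous, and localisations and lengths are taken in the graded sense. For an ideal $\mf a\subset R$, we denote by $\Kos(\mf a)$ the tensor product of the cones of finitely many elements of even degree which generate $\mf a$ up to radical. An object $X\in\mc T$ has \emph{cohomology of finite length} if $\Hom^*(x,X)$ has finite length over $R$ for all $x\in\mc K$.

A \emph{tensor category} is a rigid symmetric monoidal abelian category whose objects have finite length and whose unit is simple. Tensor functors are exact and symmetric monoidal, hence faithful, and they may enlarge the field $\End(\unit)$. An object or ind-object is \emph{trivial} if it is a sum of copies of $\unit$.

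\section{Schur-finite tensor categories}\label{s:tensor}

Suppose that $k=\End(\unit)$ is a field. A rigid object $y$ is \emph{Schur-finite} if $kS_n$ does not act faithfully on $y^{\otimes n}$ for some $n$. The first lemma extends results on simple algebras from \cite{CST25,CS26} to this setting.

\begin{lemma}\label{flat}
Let $\mc G$ be a Grothendieck category with a colimit-preserving symmetric monoidal structure and simple unit. Suppose that $\mc G$ is generated by a class $\mc X$ of Schur-finite rigid objects, closed under sums, tensor products and duals. Then the subquotients of objects of $\mc X$ form a Schur-finite tensor category $\mc C$, and $\mc G=\Ind(\mc C)$. If $kS_n$ does not act faithfully on $y^{\otimes n}$, then $y\in\mc C$ has length less than $n$.
\end{lemma}
\begin{proof}
Let $f\colon x\to y$ be a morphism of rigid objects, with $y$ Schur-finite, and let $\pi\colon y\to M$ be its cokernel. We claim that $M$ is rigid.

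Choose $n\ge1$ minimal such that $a\circ f^{\otimes n}=0$ for some nonzero $a\in kS_n$. After multiplying $a$ by a permutation, its component $a_0\in kS_{n-1}$ is nonzero, so $\varphi=a_0\circ f^{\otimes(n-1)}\neq0$. The morphism $a\circ(f^{\otimes(n-1)}\otimes y)$ factors through some $h\colon x^{\otimes(n-1)}\otimes M\to y^{\otimes n}$. Since $\pi f=0$, the permutations which move the last factor contribute nothing after applying $\pi$ to that factor. Hence
\[(y^{\otimes(n-1)}\otimes\pi)\circ h=\varphi\otimes M .\]
The mate $\varepsilon\colon w\to\unit$ of $\varphi$ is nonzero, hence an epimorphism, and $\varepsilon\otimes M$ factors through the flat object $y$. So if $i$ is a monomorphism and $Z=\ker(M\otimes i)$, then the epimorphism $\varepsilon\otimes Z$ vanishes. Thus $M$ is flat. It follows that the internal endomorphism object $\ker(f^\vee\otimes M)$ of $M$ equals $\ker(f^\vee)\otimes M$, which proves the claim.

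Now let $y\in\mc X$, and let $U\subseteq y$ be the image of an object of $\mc X$. Then $y/U$ is rigid, and so is $U$, being the dual of $\coker((y/U)^\vee\to y^\vee)$. It is Schur-finite because $U^{\otimes n}\subseteq y^{\otimes n}$. A strictly increasing chain $0=U_0\subset\dots\subset U_n$ of such subobjects therefore has nonzero rigid quotients. Their tensor product is nonzero, and the object induced from it to $S_n$ is a subquotient of $y^{\otimes n}$. Hence $kS_n$ acts faithfully. So $y$ has finite length, all its subquotients are rigid, and the lemma follows.
\end{proof}

\begin{recollection}\label{ver}
Over an algebraically closed field of characteristic $p>0$ there are finite tensor categories $\Ver_p\subset\Ver_{p^2}\subset\cdots$. Their tensor subcategories are $\mathrm{Vec}$, $\sVec$ (for odd $p$), the $\Ver_{p^n}$, and the even parts $\Ver^+_{p^n}$ for a $\mathbb Z/2$-grading \cite[\S4]{BEO23}. We call these \emph{Verlinde categories}. In characteristic zero we use this name for $\mathrm{Vec}$ and $\sVec$.

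Every finite tensor category over an algebraically closed field of characteristic $p>0$ has a tensor functor to some $\Ver_{p^n}$, by \cite[Theorem B]{CF26} or \cite{OAI26}. We write $d$ for the Frobenius--Perron dimension. It is additive, multiplicative and at least $1$ on nonzero objects, with equality for invertible ones.
\end{recollection}

We shall use the following observation twice. If $\mf a$ is a nilpotent ideal of a commutative algebra $B$ in characteristic $p$, then every element of $\Hom(\unit,B/\mf a)$ has a $p^m$-th power which lifts to $\Hom(\unit,B)$. Indeed, when $\mf a^2=0$ the obstruction to lifting is a derivation with values in $\Ext^1(\unit,\mf a)$.

\begin{theorem}\label{fibre}
Every Schur-finite tensor category has a tensor functor to a directed union of Verlinde categories.
\end{theorem}
\begin{proof}
In characteristic zero this is Deligne's theorem \cite[Proposition 2.1]{Del02}, followed by passage to a residue field. Let the characteristic be $p>0$.

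By Lemma \ref{flat}, for a fixed object $Y$ the dimension of $\Hom(\unit,FY)$ is bounded as $F$ ranges over all tensor functors to Schur-finite tensor categories. The same lemma allows us to extend scalars, and to take colimits of chains of such functors. By a transfinite induction, repeated countably often, we may therefore assume that our category $\mc C$ has an algebraically closed field $k$, and that every tensor functor from $\mc C$ to a Schur-finite tensor category preserves $\dim\Hom(\unit,Y)$ for all $Y$. We show that the tensor subcategory $\langle X\rangle$ generated by any object is then a Verlinde category.

\emph{Step 1. Let $B$ be a commutative ind-algebra generated by $Y\in\mc C$, and let $Y'$ be the kernel of the map from $Y$ to its largest trivial quotient. Then the ideal $\mf a$ generated by $Y'$ is nilpotent.} This is the maximal nilpotence property studied in \cite{CEO24}.

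Suppose not. After dividing by an ideal which is maximal among those containing no power of $\mf a$, every nonzero ideal of $B$ contains a power of $\mf a$. Consider the Gabriel quotient of the category of $B$-modules by the modules which are locally killed by powers of $\mf a$. These form a localising subcategory closed under $\otimes$ and $\mathrm{Tor}_1$ with arbitrary modules, so the quotient inherits the tensor product. Its unit is simple, and it is generated by the objects $B\otimes Z$ with $Z\in\mc C$. Lemma \ref{flat} gives a tensor functor $F$ out of $\mc C$, with a morphism $FY\to\unit$ which is nonzero on $FY'$. Thus $\dim\Hom(FY,\unit)>\dim\Hom(Y,\unit)$, a contradiction.

\emph{Step 2. There are at most two invertible objects, and $\dim\Ext^1(\unit,\unit)\le1$.}
An invertible object with trivial self-braiding has infinite symmetric algebra, so it is $\unit$ by Step 1. This gives the first claim.

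Let $Y$ be a nonsplit self-extension of $\unit$. By Step 1, the lengths $\ell_n$ of $\Sym^nY$ are bounded. Let $c$ be the braiding of $Y\otimes Y$ and let $\Lambda$ be the image of $1-c$. If $\Lambda$ had length at most one, the exact sequences
\[\Lambda\otimes\Sym^{n-2}Y\to Y\otimes\Sym^{n-1}Y\to\Sym^nY\to0\]
would give $\ell_n\ge2\ell_{n-1}-\ell_{n-2}$, and so $\ell_n\ge n+1$. For odd $p$ the length of $\Lambda$ is one, so $Y$ does not exist. For $p=2$ we conclude that $\mathrm{Fr}(Y)=\ker(1-c)/\Lambda$ vanishes.

The functor $\mathrm{Fr}$ turns short exact sequences into long exact sequences \cite{EO21}. An extension of $\unit$ by a trivial object $U$ thus has a connecting map $\unit\to\mathrm{Fr}(U)=U^{(1)}$, natural in $U$. Given two independent classes in $\Ext^1(\unit,\unit)$, form the corresponding extension with $U=\unit^2$, and push it out along a nonzero functional which kills this connecting map. The result is a nonsplit $Y$ with $\mathrm{Fr}(Y)\ne0$, a contradiction.

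\emph{Step 3. The category $\langle X\rangle$ is finite.}
Let $O=\int^{Y\in\langle X\rangle}Y^\vee\otimes Y$. This is a finitely generated commutative Hopf algebra, and its comodules in $\langle X\rangle$ form the category $\langle X\rangle\boxtimes\langle X\rangle$; see \cite[\S8]{Del90}. By Step 2, $\Hom(\unit,O)$ contains only finitely many group-like elements and a finite-dimensional space of primitive elements.

By Step 1, $O$ has a nilpotent ideal with trivial quotient. The reduction of that quotient is the coordinate ring of the commutative algebraic group $H$ of tensor automorphisms of the identity functor. Suppose that $\dim H>0$. Then there is a homomorphism from $H$ to $\mathbb G_m$ or $\mathbb G_a$ with infinite image. A $p$-power of it lifts to $a\in\Hom(\unit,O)$. The element $\Delta a-a\otimes a$, respectively $\Delta a-a\otimes1-1\otimes a$, is nilpotent. So the $a^{p^j}$ with $j\gg0$ are distinct group-likes, respectively linearly independent primitives. This is impossible.

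Hence $H$ is finite and $O$ has finite length. Now $\langle X\rangle$ is a directed union of finite abelian subcategories, and distinct ones have distinct coends inside $O$. So $\langle X\rangle$ is finite.

\emph{Step 4.} By Recollection \ref{ver} there is a surjective tensor functor $F$ from $\langle X\rangle$ to a Verlinde category. The target is the category of modules over the algebra $B=F^R(\unit)$, where $F^R$ is the right adjoint; see \cite{CEO24}. The counit $FB\to\unit$ is an algebra map, so it kills $F\mf a$ for the nilpotent ideal $\mf a\subset B$ of Step 1. By adjunction $\mf a=0$. Thus $B$ is trivial, so $B=\unit$ and $F$ is an equivalence.
\end{proof}

\begin{definition}
Let $\F$ be a prime field. For each simple $\F S_n$-module $\sigma$, fix a corresponding primitive idempotent $e_\sigma$. For an object $W$ of an $\F$-linear tensor category, let $\Sys(W)$ be the set of all $\sigma$, for all $n$, such that $e_\sigma W^{\otimes n}\ne0$.
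\end{definition}

Thus $\Sys(W)$ lists the simple modules which occur in the tensor powers of $W$. It depends only on the composition factors of $W$, and it is preserved by tensor functors. The sets $\Sys(W\oplus Y)$ and $\Sys(W\otimes Y)$ consist of the constituents of the induction products, respectively tensor products, of members of $\Sys(W)$ and $\Sys(Y)$. So inclusions between these sets are preserved by $\oplus Y$ and $\otimes Y$. The next argument is modelled on Strassen's theory of preordered semirings \cite{Str88}.

\begin{lemma}\label{monotone}
Let $W$ and $W'$ be objects of Verlinde categories of the same characteristic. If $\Sys(W)\subseteq\Sys(W')$, then $d(W)\le d(W')$.
\end{lemma}
\begin{proof}
After extending scalars, both objects lie in one Verlinde category. Its real Grothendieck ring contains an element $r$ with positive coordinates such that $[Y]r=d(Y)r$ for all $Y$; see \cite[\S3.3]{EGNO15}. Suppose that $d(W)>d(W')$. Approximating a large multiple of $r$, we find an object $Y$ with $[W\otimes Y]\ge[W'\otimes Y]+[\unit]$ in every coordinate. For $Z=W'\otimes Y$ we get $\Sys(Z\oplus\unit)\subseteq\Sys(Z)$. By induction $\Sys(\unit^m)\subseteq\Sys(Z)$ for all $m$.

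Hence every simple $\F S_n$-module occurs in $Z^{\otimes n}$, and so has dimension at most $d(Z)^n$. But the Specht module of the $p$-core $((p-1)m,\dots,2(p-1),p-1)$ is simple. It has dimension at least $n!/(pm)^n$, where $n=(p-1)m(m+1)/2$, and this grows faster than any exponential. In characteristic zero, use the same partitions with $p=2$.
\end{proof}

\section{Homological residue fields}\label{s:residue}

\begin{recollection}\label{hrf}
We use the following facts from \cite{BKS19,Bal20a,Bal20b}. A homological prime $\mc H$ is a maximal Serre $\otimes$-ideal of finitely presented objects in $\mc A(\mc T)=\mathrm{Mod}\text{-}\mc K$. The quotient $\mc A=\mc A(\mc T)_{\mc H}$ is locally coherent, and $\mc A^{\fp}$ has no proper nonzero Serre $\otimes$-ideal. The functor $\mc T\to\mc A$, $X\mapsto\bar X$, is homological and monoidal, and it has flat values. Each object of $\mc A^{\fp}$ is the cokernel of a morphism from $\mc K$, and embeds in some $\bar x$ with $x\in\mc K$.

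The image of $\kappa=\kappa(\mc H)$ is the injective hull of $\unit$. For $x\in\mc K$ and $X\in\mc T$,
\begin{equation}\label{krause}
\Hom_{\mc T}(X,x\otimes\kappa)\cong\Hom_{\mc A}(\bar X,\bar x\otimes\bar\kappa).
\end{equation}
If a geometric functor with right adjoint $U$ carries $\mc H'$ to $\mc H$, then it induces a faithful exact functor between the residue fields, and $\kappa(\mc H)$ is a summand of $U\kappa(\mc H')$.
\end{recollection}

If $I\subsetneq\unit$ is a finitely generated ideal in $\mc A$, then the objects of $\mc A^{\fp}$ killed by a power of $I$ form a nonzero Serre $\otimes$-ideal. So $I$ is nilpotent. The sum $\mf N$ of all these ideals is therefore the unique maximal ideal. We put $S=\unit/\mf N$. Nakayama's lemma holds: $F\otimes S\neq0$ for $0\ne F\in\mc A^{\fp}$. If $\mc H$ lies over $\mf p\subset R$, then the elements of $\mf p$ are nilpotent in $\mc A$ and all others are invertible. By \eqref{krause}, a power of $\mf p$ annihilates $\kappa$ whenever $\mf p$ is finitely generated.

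\begin{hypothesis}\label{hyp1}
The category $\mc T$ is End-finite and linear over a prime field $\F$ of characteristic $p\ge0$, and $\mc K$ has a generator $g$. We fix a homological prime $\mc H$, lying over $\mc P\in\Spc(\mc K)$ and over $\mf p\subset R$.
\end{hypothesis}

\begin{lemma}\label{reduced}
The category of $S$-modules in $\mc A$ is $\Ind(\mc C)$ for a Schur-finite tensor category $\mc C$ containing all $\bar x\otimes S$ with $x\in\mc K$.
\end{lemma}
\begin{proof}
By Lemma \ref{flat}, it suffices to show that $\bar x\otimes S$ is Schur-finite. Let $z=\Kos(\mf p)$, and let $\ell(w)$ be the length of $\Hom^*(z\otimes z^\vee,w)_{\mf p}$. This function is finite and subadditive on triangles. As $\unit$ and $g\otimes x\otimes x^\vee$ are built from $g$, there is a constant $c$ such that $\ell(w)\le c\,\ell(g\otimes w)$ and $\ell(g\otimes x\otimes x^\vee\otimes w)\le c\,\ell(g\otimes w)$ for all $w$.

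So the length of $\End^*(z\otimes x^{\otimes n})_{\mf p}$ grows at most exponentially. For large $n$, the $n!$ permutations satisfy a linear relation in it over the degree zero part of $R_{\mf p}$, with some coefficient a unit. This gives a nonzero element of $\End(S)S_n$ which kills $\bar z\otimes\bar x^{\otimes n}\otimes S$. As $\bar z\otimes S$ is nonzero and rigid and $S$ is simple, it kills $\bar x^{\otimes n}\otimes S$.
\end{proof}

Fix a tensor functor $\omega$ on $\mc C$ as in Theorem \ref{fibre}. For $x\in\mc K$ we write $\omega(x)$, $d(x)$ and $\Sys(x)$ for the values at $\bar x\otimes S$. Note that $\sigma\in\Sys(x)$ if and only if $e_\sigma x^{\otimes n}\notin\mc P$.

\begin{lemma}\label{lift}
Let $Y_2\xrightarrow{a}Y_1\xrightarrow{b}Y_0$ be a complex of rigid objects of $\mc A^{\fp}$. If it is exact after tensoring with $S$, then it is exact after tensoring with any $M\in\mc A$.
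\end{lemma}
\begin{proof}
Let $\mc E=Y_1^\vee\otimes Y_1$, and let $B\subseteq\mc E$ be the image of the map $(h,h')\mapsto ah+h'b$ from $Y_1^\vee\otimes Y_2\oplus Y_0^\vee\otimes Y_1$. Then $\mc E/B=\coker(a)\otimes\coker(b^\vee)$. In $\mc C$, the class of the identity in this quotient is the canonical map from the kernel of $b$ to the cokernel of $a$, which vanishes. So the identity lies in $B+I\mc E$ for some finitely generated $I\subseteq\mf N$.

Thus the object $U=\{(c,\beta)\in\unit\oplus B\mid c\cdot\mathrm{id}-\beta\in I\mc E\}$ surjects onto $\unit$. It acts on $Y_1\otimes M$ through $I\mc E$, hence nilpotently. Since $B$ sends cycles to boundaries, $U$ preserves cycles and boundaries, and it acts on the homology through $U\twoheadrightarrow\unit$. So the homology is zero.
\end{proof}

\begin{construction}\label{synthetic}
Let $\mc D$ be the $\infty$-category of additive presheaves of spectra on $\mc K$, with Day convolution, as in \cite[\S2]{Pst23}. It is $\F$-linear and has a t-structure with heart $\mc A(\mc T)$. The functor $x\mapsto\nu x=\tau_{\ge0}\map(-,x)$ is symmetric monoidal, and the $\nu x$ generate $\mc D$. Tensoring with $\nu x$ is t-exact and induces tensoring with $x$ on the heart. For $X\in\mc D$, we write $\pi_iX$ for the image \emph{in $\mc A$} of its $i$-th homotopy object. The $X$ with $\pi_*X=0$ form a localising $\otimes$-ideal.

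The algebra $S$ comes from a quotient $\hat S$ of the unit of $\mc A(\mc T)$, which is a commutative algebra in $\mc D$. The functor $\pi_*$ from $\hat S$-modules to graded objects of $\Ind(\mc C)$ is symmetric monoidal. Indeed, the Künneth map is a transformation of homological functors, since $\otimes_S$ is exact, and it is invertible on the generators.

Let $F\in\mc A(\mc T)^{\fp}$ be the cokernel of a morphism $x\to y$ with fibre $z$. By the long exact sequence, $F$ has a filtration in $\mc D$ with quotients $\nu y$, $\Sigma\nu x$ and $\Sigma^2\nu z$. So the objects $t_i(F)=\pi_i(F\otimes\hat S)$ are the homology of the complex
\begin{equation}\label{threeterm}
\bar z\otimes S\to\bar x\otimes S\to\bar y\otimes S
\end{equation}
in degrees $2,1,0$. The $t_i$ descend to functors $\mc A^{\fp}\to\mc C$ with long exact sequences. Hence
\[\chi(F)=[t_0F]-[t_1F]+[t_2F]\in K_0(\mc C)\]
is additive on $\mc A^{\fp}$. It satisfies $\chi(F\otimes\bar w)=\chi(F)[\bar w\otimes S]$ for $w\in\mc K$, and $\chi(\unit)=[S]+[\Sigma^{-1}S]$.
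\end{construction}

\begin{lemma}\label{betti}
Let $0\ne F\in\mc A^{\fp}$. Then $t_0F\ne0$ and $t_2F\ne0$. If $F$ is killed by a nonzero finitely generated ideal $\mf a$, then also $t_1F\ne0$.
\end{lemma}
\begin{proof}
We have $t_0F=F\otimes S\neq0$. If $t_2F=0$, then $\bar x^\vee\to\bar z^\vee$ is an epimorphism by Nakayama's lemma. So $y\to\Sigma z$ vanishes in $\mc A$, and its image is $F$. If $t_1F=0$, then $F$ is flat by Lemma \ref{lift}, so $\mf a\otimes F=\mf aF=0$. But $\mf a\otimes S$ and $F\otimes S$ are nonzero objects of a tensor category.
\end{proof}

\begin{proposition}\label{delta}
The additive function $\delta=d\circ\omega\circ\chi$ is strictly positive on nonzero objects of $\mc A^{\fp}$. The prime $\mc H$ is the only homological prime over $\mc P$. If $p=0$, then $\mc A^{\fp}$ is a length category and $\mf N=0$.
\end{proposition}
\begin{proof}
Given a cofibre sequence $z\to x\to y$, the object $x^{\otimes n}$ has a finite $S_n$-equivariant filtration in $\mc K$ with associated graded $(z\oplus y)^{\otimes n}$. So $\Sys(x)\subseteq\Sys(y\oplus z)$. By Lemma \ref{monotone}, $\delta(F)=d(y)-d(x)+d(z)\ge0$. The kernel of $\delta$ is then a Serre $\otimes$-ideal, and it is zero because $\delta(\unit)=2$.

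Lemma \ref{monotone} also shows that the function $d$ on $\mc K$ depends only on $\mc P$. It determines $\delta$, and hence $\mc H$. If $p=0$, then $d$ is congruent modulo $2$ to the categorical dimension, which is additive on triangles. So $\delta/2$ is integer-valued, and it bounds the length.
\end{proof}

\section{Tensor powers in Verlinde categories}\label{s:ver}

In this section the ground field $k$ is algebraically closed of characteristic $p>0$. We use cohomological indexing.

\begin{recollection}\label{tilting}
Let $V$ be the standard $\SL_2$-module, $\nabla(m)=\Sym^mV$ and $\St_j=\nabla(p^j-1)$. The defining functor $\Tilt(\SL_2)\to\Ver_{p^n}$ extends to a monoidal triangulated functor
\[\mathbb L\colon D^b(\mathrm{Rep}\,\SL_2)\simeq K^b(\Tilt(\SL_2))\to D^b(\Ver_{p^n}).\]
We need the following facts from \cite{BEO23} and \cite[Theorems 1 and 2]{New26}.
\begin{enumerate}
\item We have $\mathbb L\St_n=0$. The projective objects are the summands of the objects $\mathbb L\St_{n-1}\otimes Y$.
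\item The functor $\mathbb L$ takes modules with weights less than $p^n-1$ to objects in degree zero. The simple objects of $\Ver_{p^n}$ are the images of the simple modules of highest weight less than $(p-1)p^{n-1}$.
\item We have $d(\mathbb LV)=2\cos(\pi/p^n)$. In particular $\mathbb L\nabla(p^n-2)$ has dimension $1$, so it is invertible.
\end{enumerate}
Let $Y^\bullet$ be a periodic complex of $\SL_2$-modules such that each $\mathbb LY^m$ lies in degree zero. Then
\begin{equation}\label{periodic}
\text{$H^m(\mathbb LY^\bullet)$ has a finite filtration by subquotients of the $H^a(\mathbb LH^bY^\bullet)$, $a+b=m$.}
\end{equation}
To see this, apply $\mathbb L$ to a brutal truncation far from $m$. Only finitely many modules arise as cohomology at the two ends, so their images have bounded amplitude.
\end{recollection}

Let $E$ be an elementary abelian $p$-group. We call an object $Z$ with an action of $E$ \emph{acyclic} if $P_\bullet\otimes_EZ$ is exact, where $P_\bullet$ is a complete resolution of $\F_p$. We write $X^{\otimes E}$ for the tensor power indexed by $E$, with the regular action.

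\begin{proposition}\label{acyclic}
If $P\in\Ver_{p^n}$ is projective and $1\le\operatorname{rank}E\le n-1$, then $P^{\otimes E}$ is acyclic.
\end{proposition}
\begin{proof}
Acyclicity is preserved by summands and by tensoring with any $E$-object, as the latter has a filtration with trivial action on the quotients. So let $P=\mathbb LX$ with $X=\St_{n-1}$.

Let $J$ be the augmentation ideal of $kE$. By Dade's lemma, applied after mapping in a projective generator, it suffices to show that each nonzero class in $J/J^2$ has a representative $u$ for which the complex on $P^{\otimes E}$ with differentials $u$ and $u^{p-1}$ is exact. Choose $u\in kE'$ with $E'\le E$ minimal, say of rank $j$. Then $X^{\otimes E}=X_1^{\otimes E'}$, where $X_1$ is a tensor power of $X$. This is a permutation module for $E'$, and its nontrivial orbits are free over $k[u]/u^p$. So $v\mapsto v^{\otimes E'}$ identifies the Frobenius twist $X_1^{(j)}$ with each cohomology module of the complex on $X^{\otimes E}$.

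As $1\le j\le n-1$, Steinberg's tensor product theorem shows that $\St_1^{(n-1)}$ is a tensor factor of $X^{(j)}$. It is killed by $\mathbb L$, because $\St_{n-1}\otimes\St_1^{(n-1)}=\St_n$. Now apply \eqref{periodic}.
\end{proof}

\begin{lemma}\label{twist}
For every $\SL_2$-module $Y$, the object $H^a(\mathbb LY^{(n)})$ is a sum of invertible objects. It vanishes unless $a$ is a weight of $Y$.
\end{lemma}
\begin{proof}
There are exact sequences
\[0\to\nabla(p^n-2)\to V\otimes\St_n\to\nabla(p^n)\to0,\qquad 0\to V^{(n)}\to\nabla(p^n)\to\nabla(p^n-2)^\vee\to0.\]
So $H^*(\mathbb LV^{(n)})=\Omega\oplus\Omega^\vee$ for an invertible graded object $\Omega$ concentrated in degree $1$. On $V\otimes V$, the braiding minus the identity factors through $\unit$. Hence $\Omega$ has trivial self-braiding, and it generates a copy of $\mathrm{Rep}\,\mathbb G_m$.

Thus $\Theta(T)=H^*(\mathbb LT^{(n)})$ defines a symmetric monoidal functor $\Tilt(\SL_2)\to\mathrm{Rep}\,\mathbb G_m$. The source is the idempotent completion of the Temperley--Lieb category, so $\Theta$ is determined by the image of $V$ with its antisymmetric form. Therefore $\Theta$ is restriction to the maximal torus, up to a Frobenius twist of scalars. Represent $Y$ by a bounded complex $T^\bullet$ of tilting modules. The cohomology of $\Theta(T^\bullet)$ is then $Y$, with its weight grading, in a single position. So the spectral sequence from $\Theta(T^\bullet)$ to $H^*(\mathbb LY^{(n)})$ collapses.
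\end{proof}

\begin{construction}\label{complex}
Let $q=p^N>2$. The affine group $\Gamma=\F_q\rtimes\F_q^\times$ is a subgroup of $S_q$; let $E=\F_q$ be its subgroup of translations. Put
\[u=\sum_{a\in\F_q^\times}a^{-1}[a]\in\F_qE .\]
Then $u$ lies in the augmentation ideal $J$, so $u^p=0$, and $tut^{-1}=t\cdot u$ for $t\in\F_q^\times$. Let $\epsilon_w\in\F_q[\F_q^\times]$ be the idempotent of the character $t\mapsto t^w$. Put $w(m)=\lceil pm/2\rceil$, and define a periodic complex $C$ of projective right $\F_p\Gamma$-modules by
\[C^m=\epsilon_{w(m)}\F_q\Gamma,\qquad\text{with differential given by left multiplication by }u^{w(m+1)-w(m)}.\]
The class of $u$ in $J/J^2=\F_q\otimes_{\F_p}E$ is nonzero, as it pairs to $-1$ with the identity $E\to\F_q$. It is an eigenvector for $\F_q^\times$, which acts irreducibly on $E$, so it lies in no proper subgroup. Hence modules induced from proper subgroups of $E$ are free over $\F_q[u]/u^p$. It follows that $C$ is contractible over every subgroup of $\Gamma$ not containing $E$. In particular, $C\otimes_\Gamma-$ is exact on objects induced from such subgroups.

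For an object or bounded complex $W$, put $\Psi(W)=C\otimes_\Gamma W^{\otimes q}$. Only the constant functions on $\F_q$ are fixed by $E$. So for a short exact sequence $W'\to W\to W''$, the natural filtration of $W^{\otimes q}$ has ends $W'^{\otimes q}$ and $W''^{\otimes q}$, and all other quotients are induced as above. Thus $\Psi$ is additive up to quasi-isomorphism and gives long exact cohomology sequences. Applying this to the cone of the identity of $W$ shows that $\Psi(W[1])\simeq\Psi(W)[1]$.
\end{construction}

\begin{proposition}\label{gap}
Suppose that $q>5p^n$. For every $W\in\Ver_{p^n}$ we have $H^m\Psi(W)=0$ for $0<|m|\le3$, and all composition factors of $H^0\Psi(W)$ are invertible. Hence $W\mapsto d(H^0\Psi(W))$ defines a homomorphism $\eta\colon K_0(\Ver_{p^n})\to\mathbb Z$. It is nonnegative on objects, and $\eta(\unit)>0$.
\end{proposition}
\begin{proof}
By the long exact sequences we may assume that $W$ is simple. So $W=\mathbb LX$, where the weights $\mu$ of $X$ satisfy $|\mu|<(p-1)p^{n-1}$. As in the proof of Proposition \ref{acyclic}, the cohomology of $C\otimes_\Gamma X^{\otimes q}$ is $X^{(N)}\otimes H^*(C\otimes_\Gamma\F_p)$. The second factor is nonzero exactly in the degrees $b$ with $w(b)\equiv0\pmod{q-1}$. For these $b$ we have $pb+\varepsilon\equiv0\pmod{q-1}$ for some $\varepsilon\in\{0,1\}$.

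By \eqref{periodic} and Lemma \ref{twist}, all composition factors of $H^m\Psi(W)$ are invertible, and there are none unless $m=\mu q/p^n+b$ for such $\mu$ and $b$. Multiplying by $p^n$ gives
\[\mu\equiv p^nm+\varepsilon p^{n-1}\pmod{q-1}.\]
For $|m|\le3$ this is an equality, because $q>5p^n$. The bound on $\mu$ then forces $m=0$. Finally, $H^0(C\otimes_\Gamma\F_p)\neq0$.
\end{proof}

\section{Bounding the Verlinde level}\label{s:level}

\begin{hypothesis}\label{hyp2}
In addition to Hypothesis \ref{hyp1}, the ring $R$ is graded local with maximal ideal $\mf m$, every nonzero object of $\mc K$ generates a thick $\otimes$-ideal containing $\Kos(\mf m)$, and $\mc P=(0)$. We put $k=R/\mf m$ and $D=\dim R$. We choose $r_1,\dots,r_D$ of even degree which generate $\mf m$ up to radical.
\end{hypothesis}

This hypothesis remains in force until the end of Section \ref{s:null}. In this section $p>0$.

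\begin{proposition}\label{krull}
Let $E$ be elementary abelian of rank $D+1$. There is no nonzero $x\in\mc K$ such that $\bar x^{\otimes E'}\otimes S$ is acyclic for every nontrivial subgroup $E'\le E$.
\end{proposition}
\begin{proof}
Suppose that $x$ exists. For $E'\le E$ and $Y\in\Fun(BE',\mc K)$, put
\[H_{E'}(Y)=\pi_{-*}\map(Y,\kappa)^{hE'},\]
where $\kappa$ has the trivial action. Let $\mc N_{E'}$ be the class of $Y$ such that $H^{>0}(E';\F_p)$ acts nilpotently on $H_{E'}(Y\otimes Y')$ for every $Y'$. This is a thick $\otimes$-ideal. By the projection formula, induction carries $\mc N_{E''}$ into $\mc N_{E'}$ for $E''\le E'$. Let $\mc J$ be the class of $y\in\mc K$ such that $y^{\otimes E'}\in\mc N_{E'}$ for all $E'\le E$.

\emph{Step 1. We have $x\in\mc J$.}
For $E'\ne1$ and any $Y'$, the object $\bar x^{\otimes E'}\otimes\bar Y'$ is acyclic after tensoring with $S$. So it is acyclic in $\mc A$, by Lemma \ref{lift}. By \eqref{krause} and the injectivity of $\bar\kappa$, the $E'$-module $\Hom^*(x^{\otimes E'}\otimes Y',\kappa)$ has vanishing Tate cohomology. The homotopy fixed point spectral sequence is therefore concentrated on its zero line, and $H^{>0}(E';\F_p)$ acts as zero.

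\emph{Step 2. Norms.}
For a cofibre sequence $y_1\to y\to y_2$, the object $y^{\otimes E'}$ has a finite equivariant filtration whose quotients are sums of objects
\begin{equation}\label{pieces}
\Ind_{E''}^{E'}\bigl(y_1^{\otimes A}\otimes y_2^{\otimes(E'\setminus A)}\bigr),
\end{equation}
where $A\subseteq E'$ has stabiliser $E''$. Both $A$ and its complement are free $E''$-sets, so $y_1^{\otimes E''}$ or $y_2^{\otimes E''}$ occurs as a tensor factor. It follows that $\mc J$ is a thick $\otimes$-ideal. By Hypothesis \ref{hyp2}, it contains $\Kos(\mf m)=\bigotimes_i\cone(r_i)$.

The action of $E$ on $(\Sigma^j\unit)^{\otimes E}$ is trivial, since it comes from a one-dimensional representation over $\F_p$. So the norm $r_i^{\otimes E}$ is an element of the ring $R_E=\pi_{-*}\End(\unit)^{hE}$, and its restriction to $R$ is a power of $r_i$ up to sign. Its cone is filtered by the objects \eqref{pieces} with $A\ne E$, for the cofibre sequence $\Sigma^{-|r_i|}\unit\to\unit\to\cone(r_i)$. By the Mackey formula, the object
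\[Z=\bigotimes_{i=1}^D\cone(r_i^{\otimes E})\]
is built from objects induced from various subgroups $E''$, each having $\Kos(\mf m)^{\otimes E''}$ as a tensor factor. Hence $Z\in\mc N_E$.

\emph{Step 3. The height theorem.}
Let $t_0,\dots,t_D$ be the polynomial generators of $H^*(E;\F_p)$. Since the actions are trivial and $\mc K$ is $\F_p$-linear, $R_E$ and $M=H_E(\unit)$ are the completed tensor products of $H^*(E;\F_p)$ with $R$ and with $\Hom^*(\unit,\kappa)$. So $R_E$ surjects onto the graded power series ring $\Lambda=k[[t_0,\dots,t_D]]$, which is graded regular local of dimension $D+1$. A power of $\mf m$ kills $\kappa$. Hence $M$ has a finite filtration by $R_E$-submodules whose quotients are $\Lambda$-modules of the form $U[[t_0,\dots,t_D]]$, with $U\neq0$ a graded $k$-vector space. These quotients are faithfully flat over $\Lambda$.

The images of the $D$ norms lie in the maximal ideal of $\Lambda$. By Krull's height theorem they lie in a prime $\mf q$ which omits some $t_j$. We also write $\mf q$ for its preimage in $R_E$. Choose $s_1,\dots,s_h\in\mf q$ lifting a regular system of parameters of $\Lambda_{\mf q}$, and let $Y'=\bigotimes_i\cone(s_i)$.

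The $s_i$ form a regular sequence on $M_{\mf q}$. So, up to a shift, $H_E(Y')_{\mf q}=M_{\mf q}/(s_1,\dots,s_h)$. This module is nonzero, and every element of $\mf q$ acts nilpotently on it. Both properties persist when we tensor $Y'$ with the cone of an element of $\mf q$, by the long exact sequence. Therefore $H_E(Z\otimes Y')_{\mf q}\ne0$. But $t_j\notin\mf q$ acts nilpotently on $H_E(Z\otimes Y')$ by Step 2, a contradiction.
\end{proof}

\begin{theorem}\label{level}
There is a tensor functor $\omega\colon\mc C\to\Ver_{p^{D+1}}$.
\end{theorem}
\begin{proof}
Let $y\in\mc K$, and consider the Verlinde category generated by $\omega(y)$. Suppose that it is $\Ver_{p^n}$ or $\Ver_{p^n}^+$ with $n\ge D+2$. A nonzero projective object $P$ is a subquotient, hence a summand, of $\omega(y')$ for some sum $y'$ of tensor products of $y$ and $y^\vee$. Write $\omega(y')=W\oplus P$.

As $d(W)<d(y')$, Lemma \ref{monotone} gives $\sigma\in\Sys(y')\setminus\Sys(W)$, say for $S_m$. Put $x=e_\sigma y'^{\otimes m}\in\mc K$. Then $\omega(x)$ is nonzero. Since $e_\sigma W^{\otimes m}=0$, it is a summand of a sum of objects having $P$ as a tensor factor, so it is projective. Now Propositions \ref{acyclic} and \ref{krull} contradict each other.

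So each $\omega(y)$ generates a category equivalent to one of the finitely many tensor subcategories of $\Ver_{p^{D+1}}$. These categories form a directed family, and proper inclusions increase their Frobenius--Perron dimension. Hence there is a largest one, and it contains $\omega(\mc C)$.
\end{proof}

\section{Finite length}\label{s:length}

\begin{theorem}\label{length}
Under Hypothesis \ref{hyp2}, every object of $\mc A^{\fp}$ has finite length.
\end{theorem}
\begin{proof}
By Proposition \ref{delta} we may assume that $p>0$. Take $\omega$ as in Theorem \ref{level}. Fix a power $q>5p^{D+1}$ of $p$, and put $c=2q+7$.

Suppose first that $\mf N^c=0$. The last nonzero power of $\mf N$ is an $S$-module, so $\unit$ has a simple subobject $L\in\mc C$. It is finitely presented because $\mc A$ is locally coherent. Since $S$-modules of the form $L\otimes\bar x$ have finite length, the objects of $\mc A^{\fp}$ whose tensor products with all $\bar x$ have finite length form a nonzero Serre $\otimes$-ideal. This proves the theorem in this case.

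Otherwise, there is a finitely generated ideal $I\subseteq\mf N$ with $I^c\ne0$. With $\eta$ as in Proposition \ref{gap}, consider the additive function
\[\lambda=\eta\circ\omega\circ\chi\colon\mc A^{\fp}\to\mathbb Z .\]
We claim that $\lambda\ge0$. As $I$ is nilpotent, it suffices to treat an object $F$ killed by $I$. Choose $f\colon x_0\to\unit$ in $\mc K$ with image $I$, and represent $F$ by an object of $\mc A(\mc T)^{\fp}$ on which $f$ acts as zero.

The tensor power $F^{\otimes q}$, formed in $\mc D$, carries a coherent action of $\Gamma$. Let $C'$ be the brutal truncation of $C$ to the cohomological degrees from $-4$ to $2q+2$. It has $c$ terms. Put
\[X=C'\otimes_\Gamma F^{\otimes q}\in\mc D .\]
This object is bounded and compact, so each $\pi_tX$ is finitely presented. The morphism $\nu f\otimes F$ vanishes, as it is the zero map between objects of the heart. Hence $I$ kills $\pi_*(F^{\otimes q})$, and $I^c$ kills $\pi_*X$. We compute $\pi_*(X\otimes\hat S)$ in two ways.

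First, filter $X$ by the terms of $C'$. By the Künneth formula in Construction \ref{synthetic}, the resulting spectral sequence starts from
\[C'\otimes_\Gamma\bigl(t_0F\oplus t_1F[1]\oplus t_2F[2]\bigr)^{\otimes q}.\]
The tensor power lies in homological degrees $0$ to $2q$, so the truncation does not affect the next page in total degrees $-1\le j\le3$. By Construction \ref{complex}, that page is $\bigoplus_iH^{i-j}\Psi(t_iF)$ in total degree $j$. By Proposition \ref{gap}, only the terms with $i=j$ are nonzero. Therefore
\begin{equation}\label{firstway}
\pi_{-1}(X\otimes\hat S)=\pi_3(X\otimes\hat S)=0,\qquad\sum_{j=0}^2(-1)^jd\bigl(\omega\pi_j(X\otimes\hat S)\bigr)=\lambda(F).
\end{equation}

Second, the Postnikov tower of $X$ gives a spectral sequence $t_s(\pi_tX)\Rightarrow\pi_{s+t}(X\otimes\hat S)$. It has three columns, and its only differentials are $t_2(\pi_tX)\to t_0(\pi_{t+1}X)$. The middle column survives, so \eqref{firstway} gives $t_1(\pi_{-2}X)=t_1(\pi_2X)=0$. As $I^c\neq0$, Lemma \ref{betti} shows that $\pi_{-2}X=\pi_2X=0$.

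Now $t_0(\pi_{-1}X)$ survives in degree $-1$, and $t_2(\pi_1X)$ survives in degree $3$. So both vanish, and Lemma \ref{betti} gives $\pi_{-1}X=\pi_1X=0$. It follows that $\pi_j(X\otimes\hat S)=t_j(\pi_0X)$ for $0\le j\le2$. Hence $\lambda(F)=\delta(\pi_0X)$, which is nonnegative by Proposition \ref{delta}. This proves the claim.

The group $K_0(\Ver_{p^{D+1}})$ has finite rank. Choose $x_1=\unit,x_2,\dots,x_l\in\mc K$ whose classes rationally span those of all $\omega(x)$, and put
\[\lambda'(F)=\sum_{i=1}^l\lambda(F\otimes\bar x_i).\]
This function is additive with values in $\mathbb N$. If $\lambda'(F)=0$, then $\lambda(F\otimes\bar x)=\eta(\omega\chi(F)\cdot[\omega(x)])=0$ for all $x\in\mc K$. So the kernel of $\lambda'$ is a Serre $\otimes$-ideal. It is proper because $\lambda(\unit)\ge\eta(\unit)>0$, and hence it is zero. Thus $\lambda'$ bounds the length.
\end{proof}

\section{A Nullstellensatz}\label{s:null}

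The graded field $K=\End^*(S)$ is an extension of $k=R/\mf m$. We denote degree zero parts by $K_0$ and $k_0$.

\begin{proposition}\label{null}
If $k_0$ is perfect, then $K$ is finite over $k$.
\end{proposition}
\begin{proof}
Let $\mc O=\End^*_{\mc A}(\unit)$. The ideal $\mf N$ is nilpotent by Theorem \ref{length}, and it is zero if $p=0$. So every element of $K$ has a power which lifts to $\mc O$. In degree zero we may take a $p$-power, or the element itself if $p=0$. It therefore suffices to exclude an invertible $c\in\mc O$ of even degree whose class in $K$ is either
\begin{enumerate}
\item a root of no nonzero homogeneous polynomial over $k$, or
\item of degree zero, and separable over $k_0$ with minimal polynomial of degree at least $2$.
\end{enumerate}
Indeed, it then follows that $K_0=k_0$, and that $k$ has a unit of nonzero degree if $K$ does.

Adjoin to $\mc K$ a polynomial variable $T$ of degree $|c|$, by base change along $\F\to\F[T]$. The resulting category $\mc K[T]$ satisfies Hypothesis \ref{hyp1}, with ring $R[T]$. In case (a) put $\mf n=\mf mR[T]$. In case (b) put $\mf n=(\mf m,P)$, where $P$ is a monic lift of the minimal polynomial. Let $k(\mf n)$ be the graded residue field of $\mf n$.

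Let $Z$ be the support of $\Kos(\mf m)$ in $\Spc(\mc K[T])$. By Hypothesis \ref{hyp2} and Proposition \ref{delta}, each point of $Z$ has a unique homological prime, and this lies over $\mc H$. So any $Q\in\mc O[T]$ of even degree defines an endomorphism of the unit in the residue field of that point. It is either invertible or nilpotent. Let $Z(Q)\subseteq Z$ be the locus where it is nilpotent.

Choose $f\colon x\to\unit$ in $\mc K$ which is an epimorphism in $\mc A$, and whose composites with the coefficients of $Q$ all come from $\mc K$. These composites define $h\colon x\to\Sigma^{|Q|}\unit$ in $\mc K[T]$, which equals $Qf$ at each point of $Z$.

\emph{Step 1. The set $Z(Q)$ is a union of supports.}
Where $Q$ is invertible, $\cone(h)$ and $\cone(f)$ have isomorphic images in the residue field. Where $Q$ is nilpotent, Proposition \ref{delta} gives
\[d(\cone h)=d(x)-1+\delta(\coker h)>d(x)-1=d(\cone f).\]
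By Lemma \ref{monotone}, $Z(Q)$ is therefore the union of the supports of the objects $\Kos(\mf m)\otimes e_\sigma\cone(h)^{\otimes n}$ with $\sigma\notin\Sys(\cone f)$.

\emph{Step 2. If $Q$ is not a unit in $K\otimes_kk(\mf n)$, then $Z(Q)$ contains a point over $\mf n$.}
Let $\kappa'$ be $\kappa[T]_{\mf n}$ in case (a), and $\kappa[T]\otimes\cone(P)$ in case (b). By \eqref{krause}, the coefficients of $Q$ act on $\kappa$. This gives an endomorphism $Q'$ of $\kappa'$ with $h\otimes\kappa'=f\otimes Q'$. In $\mc A$, the part of $\kappa'$ killed by $\mf N$ is $L\otimes_kk(\mf n)$ for a nonzero $S$-module $L$, and $Q'$ is not surjective on it. So $Y=\cone(Q')$ is nonzero.

By naturality, $h\otimes Y$ vanishes on $x\otimes\kappa'$, and its composite with $Y\to\Sigma\kappa'$ vanishes too. Thus it factors through $\kappa'\to Y$, and $h^{\otimes2}\otimes Y=0$. The finitely presented $\mc K[T]$-modules killed by $Y$ form a proper Serre $\otimes$-ideal. Choose a homological prime containing it. Elements of $\mf n$ are nilpotent on $Y$, and in case (a) all other elements are invertible on $Y$. So this prime lies over $\mf n$. The morphism $h$ is nilpotent there, and hence so is $Q$.

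\emph{Step 3. Conclusion.}
In case (a), the two steps give an object $z$ supported in $Z(T-c)$ with $z_{\mf n}\ne0$. The finitely generated $R[T]$-module $\End^*(z)$ has closed support. So $z$ is supported at some point over $(\mf m,T)$. There $T-c$ is invertible, a contradiction.

In case (b), write $P(T)-P(c)=(T-c)Q$. The element $P(c)$ is nilpotent and $P'(c)$ is invertible. So at each point over $\mf n$, exactly one of $T-c$ and $Q$ is nilpotent. By Steps 1 and 2, the support of $\Kos(\mf n)$ is the disjoint union of two nonempty Thomason subsets. Its left idempotent \cite{BF11} is then a sum of two nonzero objects. But the graded endomorphism ring of this idempotent is the $\mf n$-adic completion of $R[T]$, which is graded local. This is again a contradiction.
\end{proof}

\begin{corollary}\label{finitecoh}
If $k_0$ is perfect, then $\kappa$ has cohomology of finite length.
\end{corollary}
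\begin{proof}
By \eqref{krause} and Theorem \ref{length}, it suffices to show that $\Hom^*(L,\bar\kappa)$ has finite length over $R$ for each simple $L\in\mc A$. The socle of $\bar\kappa$ is that of $\unit$, which is a finite sum of simple objects $L'$. Both $L$ and $L'$ lie in $\mc C$. The dimension of $\Hom^*(L,L')=\Hom^*(S,L^\vee\otimes L')$ over $K$ is at most the length of $L^\vee\otimes L'$. Now apply Proposition \ref{null}.
\end{proof}

\section{Residual regularity}\label{s:reg}

We now drop Hypotheses \ref{hyp1} and \ref{hyp2}.

\begin{theorem}\label{main}
Let $\mc T$ be Noetherian, let $\mc P\in\Spc(\mc K)$ and put $\mf p=\rho(\mc P)$. There is a unique homological prime $\mc H$ over $\mc P$. Every finitely presented object of $\mc A(\mc T)_{\mc H}$ has finite length, and in particular $\kappa(\mc H)$ is endofinite. If the residue field of $\mf p$ is perfect, then $\Hom^*(x,\kappa(\mc H))$ has finite length over $R_{\mf p}$ for every $x\in\mc K$.
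\end{theorem}
\begin{proof}
Localise at $\mf p$, so that $R$ is graded local with maximal ideal $\mf m=\mf p$. The support of $\Kos(\mf m)$ is $\{\mc P\}$, since $\rho$ is injective. If $x\ne0$, then $x\otimes\Kos(\mf m)\ne0$ by Nakayama's lemma. So $\mc P=(0)$, the localised category is the stalk, and each nonzero object generates $\Kos(\mf m)$.

If the residue characteristic is zero, then $\mc K$ is $\mathbb Q$-linear and Hypothesis \ref{hyp2} holds. The theorem follows from Proposition \ref{delta} and Corollary \ref{finitecoh}.

If it is $p>0$, let $\mc K_1=\mc K\otimes_{\mathbb Z}\F_p$, with restriction functor $U$. This category is End-finite and has a generator, and its ring $R_1$ is finite over $R$. For $0\ne y\in\mc K_1$, the object $Uy$ is compact and nonzero, so it generates $\Kos(\mf m)$. As $\F_p\otimes Uy$ is an extension of $y$ and $\Sigma y$, it follows that $y$ generates $\F_p\otimes\Kos(\mf m)$. Hence $\mc K_1$ is local and satisfies Hypothesis \ref{hyp2}. Its residue field is finite over that of $\mf m$.

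Every homological prime $\mc H$ over $\mc P$ lies in the support of $U\unit=\cone(p)$. So it comes from a homological prime $\mc H_1$ of $\mc K_1$, by \cite[Theorem 5.12]{Bal20b}. The object $\F_p\otimes\Kos(\mf m)$ survives at $\mc H_1$, so $\mc H_1$ lies over the closed point, and it is unique by Proposition \ref{delta}. By Recollection \ref{hrf}, Theorem \ref{length} and Corollary \ref{finitecoh} for $\mc H_1$ imply the same statements for $\mc H$.
\end{proof}

\begin{recollection}\label{rouquier}
We use the graded form of Rouquier's representability theorem, due to Letz \cite{Let22}. If $\mc T$ is End-finite and $\mc K$ is strongly generated, then every graded $R$-linear cohomological functor on $\mc K$ with finitely generated values is representable. In particular, an object $X\in\mc T$ is compact as soon as all $\Hom^*(x,X)$ with $x\in\mc K$ are finitely generated over $R$.
\end{recollection}

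\begin{theorem}\label{abs}
Let $\mc T$ be local and Noetherian, and suppose that the maximal ideal $\mf m\subset R$ has perfect residue field. Consider the following conditions.
\begin{enumerate}
\item The category $\mc K$ is strongly generated.
\item Every object of $\mc T$ which is annihilated by a power of $\mf m$ and has cohomology of finite length is compact.
\item The category $\mc T$ is residually regular at its closed point.
\end{enumerate}
Then \textup{(a)} implies \textup{(b)}, and \textup{(b)} is equivalent to \textup{(c)}.
\end{theorem}
\begin{proof}
Recollection \ref{rouquier} shows that (a) implies (b). By Theorem \ref{main}, the residue object $\kappa$ satisfies the assumptions in (b). So (b) implies (c).

Assume that $\kappa$ is compact, and let $X$ be as in (b). The object $\bar X\otimes\bar\kappa$ is a filtered colimit of injectives $\bar x\otimes\bar\kappa$. It is injective, because $\mc A$ is locally finite by Theorem \ref{main}. Passing to the colimit in \eqref{krause}, we obtain
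\[\Hom^*_{\mc A}(\bar y,\bar X\otimes\bar\kappa)\cong\Hom^*_{\mc T}(y,X\otimes\kappa)\qquad\text{for all }y\in\mc K,\]
and this module has finite length. Every simple object of $\mc A$ is a subquotient of a shift of $\bar g$, for a generator $g$. So $\bar X\otimes\bar\kappa$ is a finite sum of injective hulls of simple objects, and hence a summand of some $\bar x\otimes\bar\kappa$. It follows that $X\otimes\kappa$ is compact.

The object $\kappa$ generates all Koszul objects for $\mf m$, so their tensor products with $X$ are compact. If we form the Koszul object with elements which annihilate $X$, then $X$ is a summand of this tensor product.
\end{proof}

\begin{theorem}\label{smooth}
Let $\mc T$ be linear over a field $k$, with $R$ finitely generated over $k$. Suppose that for every field extension $k'/k$ the category $\mc T\otimes_kk'$ is Noetherian and has strongly generated compact part. Then $\mc T$ is residually regular.
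\end{theorem}
\begin{proof}
Fix $\mf p\subset R$, with graded residue field $k(\mf p)$ and residue field $k_0$. For an algebraic extension $l/k_0$, let $\mf p_l$ be the kernel of
\[R\otimes_kl\to k(\mf p)\otimes_{k_0}l .\]
This prime lies over $\mf p$, its residue field is $l$, and it is generated by $\mf p_{k_0}$. Let $k'$ be an algebraic closure of $k_0$. By Theorem \ref{abs}, the residue object $\kappa'$ of the stalk of $\mc T\otimes_kk'$ at $\mf p_{k'}$ is compact. The residue object $\kappa$ of $\mc T_{\mf p}$ is a summand of its restriction $U\kappa'$.

A power of $\mf p_{k'}$ kills $\kappa'$. So $\kappa'$ is a summand of the tensor product of a Koszul object for $\mf p_{k_0}$ with a compact object defined over a finite extension $l/k_0$. Thus it is a summand of $y\otimes_lk'$, where $y$ is a compact $\mf p_l$-torsion object of the stalk at $\mf p_l$. No further localisation is needed, as $\mf p_{k'}$ is the only prime over $\mf p_l$.

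Let $w\in\mc T_{\mf p}$ be the restriction of $y$. It has cohomology of finite length, because $k(\mf p)\otimes_{k_0}l$ is finite over $k(\mf p)$. Strong generation passes to stalks, so $w$ is compact by Recollection \ref{rouquier}.

Now $\kappa$ is a summand of $U(y\otimes_lk')$, which is a coproduct of copies of $w$. The canonical map $\unit\to\kappa$ lands in a finite subcoproduct $w^m$. So the composite $\kappa\to w^m\to\kappa$ fixes this map, and it is invertible because $\bar\kappa$ is an injective hull. Hence $\kappa$ is compact.
\end{proof}

\begin{corollary}
For every finite group scheme $G$ over a field $k$, the categories $\mathrm{KInj}(kG)$ and $\mathrm{Stab}(kG)$ are residually regular.
\end{corollary}
\begin{proof}
The compact part of $\mathrm{KInj}(kG)$ is $D^b(\mathrm{mod}\,kG)$, which is strongly generated by the sum of the simple modules. The remaining hypotheses of Theorem \ref{smooth} hold by \cite{FS97,BIKP18}. Each stalk of $\mathrm{Stab}(kG)$ is a stalk of $\mathrm{KInj}(kG)$.
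\end{proof}

Finally, we show that Serre's theorem on localisations of regular local rings has no analogue for residual regularity.

\begin{example}\label{counter}
Let $k$ be a perfect field of characteristic different from $2$. Let $\mu_2$ act on $B=k[a,b,c]$ by changing the signs of $a$ and $b$. Let $\mc K$ be the thick subcategory of equivariant perfect complexes generated by $B$ and the two simple modules $k_+$ and $k_-$ supported at the origin. It is closed under tensor products and duals, and it is End-finite with $R=k[a^2,ab,b^2,c]$.

Let $\mf m\subset R$ be the origin. For $\mf p\ne\mf m$ the modules $k_\pm$ vanish, so $\mc K_{\mf p}=D^{\mathrm{perf}}(R_{\mf p})$. If $x$ is nonzero in $\mc K_{\mf m}$, then $x\otimes k_+$ is a nonzero sum of shifts of $k_\pm$, which generates $\Kos(\mf m)$. Hence $\rho$ is injective, and $\mc T=\Ind(\mc K)$ is Noetherian.

Taking the fibre at the origin defines a geometric functor $\mc T\to D(k)$. Its right adjoint sends $k$ to the compact object $k_+\oplus k_-$. By Recollection \ref{hrf}, $\mc T$ is residually regular at $\mf m$. At the generalisation $\mf p=(a^2,ab,b^2)$, the stalk is the derived category of a singular local ring, so $\mc T$ is not residually regular there. In particular $\mc K_{\mf m}$ is not strongly generated, and (c) does not imply (a) in Theorem \ref{abs}.
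\end{example}

\end{document}
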